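\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\pr}{{\mathrm{pr}}}

\begin{document}

\title{Hecke correspondences and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann hypothesis for the summation operator of a
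correspondence over $\Fq$ whose fibers are smooth curves. On each
connected component of the associated graph, all singular values but
one are at most $\sqrt{cc'q}$, where $c,c'$ are two intersection
numbers. We deduce a Ramanujan bound for the Hecke operators of
symmetrizable Kac--Moody groups, at every level and for every $q$, and
Weil's estimate with Weil's constant for noncommutative algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Our starting point is the work~\cite{FGT} of Finkelberg, Ginzburg and
Travkin. They study functions on the $\Fq$-points of the mirabolic
affine flag variety, where the simple Hecke operators act by summation
over projective lines. Prompted by a question of Lusztig, they also
compute a basis of invariant functions on $\GL(V)\times V$ consisting of
Frobenius traces. Behind that question lies the expectation that
harmonic analysis on the points of a variety is governed by its
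geometry, with sizes controlled by weights. The usual way to confirm
this is to realize eigenfunctions or eigenvalues as Frobenius traces,
which takes a large commutative algebra of operators or a large
symmetry group. We show that for summation over curves the Riemann
hypothesis holds for the operator itself, without either.

Let $Z\subset X\times Y$ be a closed subvariety whose general fibers
over $X$ and $Y$ are smooth geometrically connected curves. It defines a
bipartite graph with vertices $X(\Fq)\sqcup Y(\Fq)$ and edges $Z(\Fq)$,
of valency about $q$. Let $e$ and $e'$ be the multiplicities along the
diagonal of the two compositions of $Z$ with its transpose.
Theorem~\ref{main} says that, once $X$ and $Y$ are replaced by suitable
dense open subsets, the second singular value of every connected
component of the graph satisfies
$$\sigma_2\leq\sqrt{ee'q}.$$
The same open subsets serve for all finite extensions of $\Fq$. There is
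no error term, no restriction on the characteristic, and no dependence
on $\dim X$. The more flexible Theorem~\ref{cond} gives a condition
that can be checked vertex by vertex.

For a map $f$ from a curve of genus $g$ to a connected algebraic group
we define a left and a right modulus. Theorem~\ref{weil} bounds the
operator $\sum_t\rho(f(t))$, in any unitary representation $\rho$ and
away from the obvious invariant vectors, by $\sqrt q$ times the
geometric mean of the two numbers $2g-2+\deg\fm$. For characters of
commutative groups this is Weil's estimate. It applies equally to the
mirabolic group and to its jet groups, see~\ref{mir}.

As the dimension plays no role, the method reaches infinite dimensional
spaces over a fixed finite field. Let $(a_{ij})$ be a symmetrizable
generalized Cartan matrix. Functions on the $\Fq$-points of its thick
flag scheme are the Kac--Moody analogues of automorphic forms of
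arbitrary level on $\BP^1$. Theorem~\ref{ram} says that the Hecke operator
attached to two simple reflections $s_i,s_j$ has all its singular values
in
$$[0,\sqrt{a_{ij}a_{ji}q}\,]\cup\{q+1\}.$$
In type $A_1^{(1)}$ this is the bound $2\sqrt q$ of Drinfeld's
Ramanujan--Petersson theorem~\cite{Dr}. Beyond the affine case the bound
$2\sqrt q$ fails, while ours is attained for infinitely many hyperbolic
matrices (Proposition~\ref{sharp}).

All the proofs rest on one observation: the graph of a correspondence is
the intersection graph of two families of curves on a surface. The Hodge
index theorem then allows only one large eigenvalue. This also marks the
limits of the paper. For fibers of higher dimension the same argument
would call for Grothendieck's Hodge standard conjecture, and we prove
nothing there. In particular, in higher rank Theorem~\ref{ram} is not a
statement about all Hecke operators. Nor do we address the two
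conjectures formulated in~\cite{FGT}.

The argument extends the proof of the Riemann hypothesis for curves by
Mattuck--Tate and Grothendieck~\cite{MT,Gr} (see also~\cite{HP}), whose
surface is ours when $X$ and $Y$ are points. For flag varieties the
surface is due to Deligne and Lusztig~\cite{DL}, and for rank two bundles
to Drinfeld~\cite{Dr}. Hecke operators appear as intersection matrices of
curves on Hilbert modular surfaces in~\cite{TX}. Our moduli imitate those
of Rosenlicht~\cite{Se}, by means of the blow-ups of the diagonal used by
Abbes and Saito~\cite{AS}. Among earlier estimates, Tao's regularity
lemma~\cite{Ta} concerns dense graphs and has constants depending on the
complexity, and the theory of~\cite{FFK} requires a commutative group.
Sharp noncommutative bounds were obtained for particular coset graphs of
$\GL_2$ through its explicit representation theory~\cite{Katz,LM}.

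\section{Correspondences and surfaces}

\subsection{Notations}
Let $\sk=\Fq$, and let $F$ denote the $q$-power Frobenius endomorphism of
any $\sk$-scheme. A variety is a reduced separated scheme of finite
type. Degrees, intersection numbers and components of surfaces are taken
over $\bar\sk$.

A {\em correspondence} is a diagram
$X\xleftarrow{p_X}Z\xrightarrow{p_Y}Y$ of smooth $\sk$-schemes of finite
type, not necessarily separated, in which both maps are smooth of
relative dimension one. We write $Z_x,Z_y$ for the fibers and
$\CT_{Z/X},\CT_{Z/Y}$ for the relative tangent line bundles. The graph of
the correspondence has vertices $X(\sk)\sqcup Y(\sk)$, and every
$z\in Z(\sk)$ is an edge joining $p_X(z)$ to $p_Y(z)$.

A {\em piece} is a connected induced subgraph with at least one edge,
such that the fibers over its vertices are geometrically connected. Its
matrix $M$ has as $(x,y)$-entry the number of edges joining $x$ to $y$.
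The singular values of $M$ are denoted
$\sigma_1\geq\sigma_2\geq\ldots$, the sequence being extended by zeros.

\subsection{The main estimate}
\label{statement}
Let $X,Y$ be geometrically integral varieties. Let $Z\subset X\times Y$
be an integral closed subvariety whose generic fibers over $X$ and $Y$
are smooth geometrically connected curves. Let $V$ be the irreducible
component of $Z\times_YZ$ that dominates $Y$, and let $W$ be the closure
of its image in $X\times X$. Then $W$ contains the diagonal $X$, and we
put
$$e=\deg(V/W)\cdot\operatorname{mult}_XW.$$
Here $\operatorname{mult}_XW$ is the multiplicity of $W$ at the generic
point of the diagonal, and $\deg(V/W)=0$ if $\dim W<\dim V$. Exchanging
$X$ and $Y$ defines $e'$.

\begin{thm}
\label{main}
There are dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$
with the following property. For every $d\geq1$, every connected
component of the graph of $\mathbb F_{q^d}$-points of
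$Z\cap(X^\circ\times Y^\circ)$ satisfies $\sigma_2\leq\sqrt{ee'q^d}$.
\end{thm}

We prove this in~\ref{endproof}. The surface is constructed
in~\ref{surface}, and its behaviour at infinity is controlled
in~\ref{infinity}.

\subsection{The Frobenius surface}
\label{surface}
For any correspondence we consider the scheme
$$S=\{(z,z')\in Z\times_YZ:\ p_X(z')=Fp_X(z)\}.$$
Vertices $x\in X(\sk)$ and $y\in Y(\sk)$ give curves in $S$, namely
$$\Delta_x=\{(z,z):z\in Z_x\},\qquad\Gamma_y=\{(z,Fz):z\in Z_y\}.$$

\begin{prop}
\label{geom}
a) $S$ is smooth of pure dimension two.

b) The curves $\Delta_x$ are pairwise disjoint, and so are the curves
$\Gamma_y$. The intersection $\Delta_x\cap\Gamma_y$ is transversal, and
its points correspond to the edges joining $x$ to $y$.

c) The normal bundle of $\Delta_x$ is $\CT_{Z/Y}|_{Z_x}$, and that of
$\Gamma_y$ is $F^*(\CT_{Z/X}|_{Z_y})$.
\end{prop}

\begin{proof}
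The scheme $S$ is the equalizer of two maps $Z\times_YZ\to X$. The map
$p_X\pr_2$ is smooth of relative dimension two, and $Fp_X\pr_1$ has zero
differential. So $S$ is smooth of dimension two, and its tangent bundle
is the kernel of $d(p_X\pr_2)$. This gives an exact sequence
$$0\to\pr_1^*\CT_{Z/Y}\to\CT_S\to\pr_2^*\CT_{Z/X}\to0.$$
The tangent vectors to $\Delta_x$ have the form $(v,v)$ with
$v\in\CT_{Z/X}$, so they map isomorphically onto the quotient. The
tangent vectors to $\Gamma_y$ have the form $(v,0)$ with $v\in\CT_{Z/Y}$,
so they form the subbundle. This proves c) and the transversality. A
common point of $\Delta_x$ and $\Gamma_y$ is a point $z\in Z_x\cap Z_y$
with $z=Fz$, that is, an edge. The disjointness is clear.
\end{proof}

In particular, all the curves attached to the vertices of a piece lie on
one connected component $S^0$ of $S$.

\subsection{The Hodge index theorem}
Recall that the intersection form on real divisors of a smooth connected
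projective surface has exactly one positive square. Recall also that a
smooth separated surface is open in a smooth projective one. The latter
can be chosen so that finitely many given maps to complete varieties
extend to it. Indeed, take a Nagata compactification, pass to the closure
of the graph of the maps, and resolve the singularities; a smooth
complete surface is projective.

\begin{lem}
\label{hodge}
Let $c,c'\geq0$. Suppose that to the vertices $v$ of a piece there
correspond divisors $D_v$ on a smooth connected projective surface, such
that $D_u\cdot D_v$ is the number of edges joining $u$ and $v$ for
$u\neq v$, and
$$D_x^2\geq-c\quad(x\in X(\sk)),\qquad D_y^2\geq-qc'\quad(y\in Y(\sk)).$$
Then $\sigma_2\leq\sqrt{cc'q}$.
\end{lem}

\begin{proof}
For real functions $\varphi,\psi$ on the two sets of vertices we have
\begin{align*}
Q(\varphi,\psi)&:=2\langle\varphi,M\psi\rangle-c\|\varphi\|^2
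-qc'\|\psi\|^2\\
&\leq\Bigl(\sum\varphi(x)D_x+\sum\psi(y)D_y\Bigr)^2.
\end{align*}
Hence $Q$ is not positive definite on any plane. Let $(\varphi_k,\psi_k)$,
$k=1,2$, be orthonormal singular vectors for $\sigma_1,\sigma_2$. The two
planes spanned by $(\varphi_k,0)$ and $(0,\psi_k)$ are $Q$-orthogonal. On
the $k$-th plane $Q$ has determinant $qcc'-\sigma_k^2$. If
$\sigma_2^2>qcc'$, then each plane contains a positive vector, and these
two vectors span a positive definite plane. This is a contradiction.
\end{proof}

\begin{prop}
\label{complete}
Let $c,c'\geq0$, and assume that $S$ is separated. Suppose that the
fibers over the vertices of a piece are complete, and that
$$\deg\CT_{Z/Y}|_{Z_x}\geq-c,\qquad\deg\CT_{Z/X}|_{Z_y}\geq-c'$$
for these vertices. Then $\sigma_2\leq\sqrt{cc'q}$.
\end{prop}

\begin{proof}
The curves $\Delta_x,\Gamma_y$ are complete, so they do not meet the
boundary of a smooth compactification of $S^0$. Their intersection
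numbers are therefore given by Proposition~\ref{geom}, and
Lemma~\ref{hodge} applies.
\end{proof}

\begin{Rem}
For the flag varieties of types $A_2,B_2,G_2$ with their two projections
we get $cc'=1,2,3$. The graphs are the classical generalized polygons,
for which $\sigma_2=\sqrt q,\sqrt{2q},\sqrt{3q}$. So the bound is
attained.
\end{Rem}

\section{Conductors}

\subsection{Completions}
In this section $X,Y,Z$ are separated, and the map $Z\to X\times Y$ is
finite. Put $V=Z\times_YZ$ and
$$\mu=(p_X\pr_1,p_X\pr_2):\ V\to X\times X.$$
The diagonal $Z\subset V$ is a smooth divisor lying over the diagonal
$X\subset X\times X$. A {\em completion} consists of
\begin{itemize}
\item a variety $V^+$ containing $V$ as a dense open subset;
\item an extension $\mu:V^+\to X\times X$;
\item an effective Cartier divisor $E$ on $V^+$, which is a subscheme of
$\mu^{-1}(X)$ and satisfies $E\cap V=Z$.
\end{itemize}
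We do not require $\mu$ to be proper.

We say that a vertex $x\in X(\sk)$ {\em has conductor at most $c$} if
there is a completion with the following two properties. The fiber $E_x$
of $E\to X$ is complete of dimension one, and $\deg\CO(-E)|_D\leq c$ for
every closed subscheme $D\subset E_x\otimes\bar\sk$ containing $Z_x$. For
vertices $y\in Y(\sk)$ we use the transposed correspondence.

\begin{thm}
\label{cond}
Let $c,c'\geq0$. Suppose that the vertices of a piece have conductor at
most $c$ on the side of $X$, and at most $c'$ on the side of $Y$. Then
$\sigma_2\leq\sqrt{cc'q}$.
\end{thm}

\subsection{Partial Frobenius}
Let $S'\subset Z\times_XZ$ be the surface of the transposed
correspondence. It contains the diagonal curves $\Delta'_y$,
$y\in Y(\sk)$. The formula $(z,z')\mapsto(z',Fz)$ defines maps
$\phi:S\to S'$ and $\phi':S'\to S$.

\begin{lem}
\label{partial}
The map $\phi$ is a finite flat homeomorphism, and
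$\phi^{-1}(\Delta'_y)=\Gamma_y$ as schemes. On a component of $S$
containing a nonempty curve $\Gamma_y$, the degree of $\phi$ is $q$.
\end{lem}

\begin{proof}
Both $\phi'\phi$ and $\phi\phi'$ are Frobenius maps, so $\phi$ is a
finite homeomorphism. It is flat because both surfaces are smooth. The
preimage of $\Delta'_y$ is defined by $z'=Fz$ and $p_Y(z')=y$. Since
$p_Y(z')=p_Y(z)$ on $S$, this is $\Gamma_y$. The map
$\Gamma_y\to\Delta'_y$ is the Frobenius of the curve $Z_y$, of degree
$q$. By flatness this is the degree of $\phi$.
\end{proof}

\subsection{Divisors at infinity}
\label{infinity}
We now prove Theorem~\ref{cond}. Define $\xi:S\to X$ and $\eta:S\to Y$ by
$\xi(z,z')=p_X(z)$ and $\eta(z,z')=p_Y(z)$. The projection $\pr_1:S\to Z$
is a base change of $Z\to X\times Y$. Hence
$(\xi,\eta):S\to X\times Y$ is finite.

Let $x$ be a vertex of the piece, and let $(V^+,E)$ be a completion as in
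the definition of its conductor. Let $S_x$ be the reduced closure of
$S^0$ in $V^+\otimes\bar\sk$. The map $\mu$ sends $S_x$ into the graph of
$F$, and its first component extends $\xi$. The graph of $F$ meets the
diagonal in the reduced finite scheme $X(\sk)$. Thus $E\cap S_x$ is a
disjoint union of parts indexed by $X(\sk)$.

The part $\bar D_x$ lying over $x$ is an effective Cartier divisor on
$S_x$ and a closed subscheme of $E_x\otimes\bar\sk$. In particular it is
complete. It meets $S^0$ in $\Delta_x$, and
$$\bar D_x^2=\deg\CO(E)|_{\bar D_x}\geq-c.$$
In the same way, a vertex $y$ of the piece gives a surface $S'_y$
containing $\phi(S^0)$, and a complete Cartier divisor $\bar D'_y$ on it.
This divisor lies over $y$, meets $\phi(S^0)$ in $\Delta'_y$, and has
self-intersection at least $-c'$.

Compactify $X,Y$ and all the surfaces $S_x,S'_y$. Choose a smooth
projective surface $\Sigma\supset S^0$ such that $\xi$, $\eta$, the
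inclusions $S^0\to S_x$ and the maps $\phi:S^0\to S'_y$ extend to maps
from $\Sigma$ to these compactifications. Let $D_x,D_y$ be the pullbacks
of $\bar D_x,\bar D'_y$ to $\Sigma$. The projection formula and
Lemma~\ref{partial} give
$$D_x^2\geq-c,\quad D_y^2\geq-qc',\quad D_x|_{S^0}=\Delta_x,\quad
D_y|_{S^0}=\Gamma_y.$$

We have $D_x\subset\xi^{-1}(x)$ and $D_y\subset\eta^{-1}(y)$, so divisors
attached to different vertices of the same side are disjoint. The
preimage of $X\times Y$ in $\Sigma$ contains $S^0$ as a dense open subset
that is finite over $X\times Y$. This subset is therefore also closed,
and the preimage equals $S^0$. Hence $D_x\cap D_y\subset S^0$. By
Proposition~\ref{geom}, $D_x\cdot D_y$ is the number of edges joining $x$
to $y$. Lemma~\ref{hodge} completes the proof. \qed

\subsection{Conductors and multiplicities}
\label{endproof}
We deduce Theorem~\ref{main}. After shrinking $X$ and $Y$ we may assume
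that $Z$ is a correspondence whose nonempty fibers are geometrically
connected. It is still closed in $X\times Y$, the numbers $e,e'$ are
unchanged, and $V=Z\times_YZ$ is integral of dimension $\dim X+2$.

Since $Z$ is embedded in $X\times Y$, the preimage of the diagonal in $V$
is exactly the Cartier divisor $Z$. Embed $V$ as a dense open subset in a
variety proper over $W$, and blow up the preimage of the diagonal. This
does not alter $V$. We obtain a completion in which $\mu:V^+\to W$ is
proper and $E=\mu^{-1}(X)$.

Segre classes satisfy $\mu_*s(E,V^+)=\deg(V/W)\,s(X,W)$, and the
coefficient of $[X]$ in $s(X,W)$ is $\operatorname{mult}_XW$,
see~\cite[Proposition~4.2 and \S4.3]{Fu}. The component of $s(E,V^+)$ of
dimension $\dim X$ is $c_1(\CO(-E))\cap[E]$. So $\CO(-E)$ has degree $e$
on the generic fiber of $E\to X$.

Let $X^\circ$ be a dense open subset over which $E$ is flat. For
$x\in X^\circ$ the fiber $E_x$ is complete of dimension one, and
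$\CO(-E)$ has degree $e$ on it. This line bundle is generated on $E_x$ by
the local equations of the diagonal. So it has nonnegative degree on each
component, and degree at most $e$ on each closed subscheme. Thus $x$ has
conductor at most $e$. Define $Y^\circ$ in the same way. These
constructions commute with extension of $\sk$, and Theorem~\ref{cond}
applies over every $\mathbb F_{q^d}$. \qed

\section{Convolution with a curve}

\subsection{Left and right moduli}
\label{moduli}
Let $G$ be a smooth connected algebraic group over $\sk$. Let $\bar C$ be
a smooth projective geometrically connected curve of genus $g$, and let
$f$ be a nonconstant rational map from $\bar C$ to $G$ with domain of
definition $C$. Then $f:C\to G$ is finite.

Let $\fm$ be an effective divisor supported on $\bar C-C$. View it as a
subscheme of the diagonal of $\bar C\times\bar C$, and let $B_\fm$ be the
blow-up of $\bar C\times\bar C$ along it. Near a point of multiplicity
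$m\geq1$ with local parameter $\varpi$, the blow-up has a smooth chart
with coordinates $(\varpi(s),u)$, where
$$\varpi(t)=\varpi(s)+\varpi(s)^mu.$$
The strict transform $\tilde\Delta\simeq\bar C$ of the diagonal is given
there by $u=0$. Hence $\tilde\Delta^2=2-2g-\deg\fm$.

We call $\fm$ a {\em right modulus} of $f$ if $f(s)f(t)^{-1}$ is regular
on a neighbourhood of $\tilde\Delta$ in $B_\fm$. We call it a {\em left
modulus} if this holds for $f(s)^{-1}f(t)$. In either case
$2g-2+\deg\fm\geq0$. Indeed, $\tilde\Delta$ is contracted by a nonconstant
map to the quasiprojective variety $G$, so $\tilde\Delta^2\leq0$ by the
Hodge index theorem.

Moduli exist. To see this, put $d=\varpi(t)-\varpi(s)$. The pullback of a
function on $G$ vanishing at $1$ has the local form $da/b$, where $a,b$
are regular and $b$ has some finite order $k$ on the diagonal. It becomes
regular along $u=0$ once $m>k$.

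For $G=\GL_N$, let $-k$ and $-k'$ be the least valuations of the entries
of $f$ and $f^{-1}$ at the given point. The entries of $f(t)-f(s)$ are
multiples of $\varpi(s)^{m-1-k}u$. Therefore
\begin{equation}
\label{explicit}
m=k+k'+1
\end{equation}
serves for both moduli.

\subsection{Weil's estimate}
Let $H\subset G(\sk)$ be the subgroup generated by the elements
$f(s)^{-1}f(t)$ with $s,t\in C(\sk)$.

\begin{thm}
\label{weil}
Let $\fm$ be a right and $\fm'$ a left modulus of $f$. Let $\rho$ be a
unitary representation of $G(\sk)$. For every vector $v$ orthogonal to
the $H$-invariants,
$$\Bigl\|\sum_{t\in C(\sk)}\rho(f(t))v\Bigr\|\leq
\sqrt{(2g-2+\deg\fm)(2g-2+\deg\fm')\,q}\ \|v\|.$$
\end{thm}

\begin{proof}
We may assume that $C(\sk)$ is nonempty and that $\rho$ is the right
regular representation. Take
$$X=Y=G,\quad Z=G\times C,\quad p_X(h,t)=h,\quad p_Y(h,t)=hf(t).$$
This is a correspondence, finite over $X\times Y$, and its matrix is the
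operator in question. We have $V=G\times C\times C$ and
$\mu(h,s,t)=(h,hf(s)f(t)^{-1})$.

Let $B^+\subset B_\fm$ be the domain of definition of $f(s)f(t)^{-1}$.
Then $V^+=G\times B^+$ and $E=G\times\tilde\Delta$ form a completion. It
shows that every $x$ has conductor at most $2g-2+\deg\fm$. Likewise every
$y$ has conductor at most $2g-2+\deg\fm'$.

The graph is regular, so the first singular vectors of each component are
constant. The components meet $Y(\sk)$ in the cosets $hH$. Thus $v$ is
orthogonal to the first singular vectors, and Theorem~\ref{cond} gives
the estimate.
\end{proof}

\begin{Rem}
For a polynomial $f:\mathbb A^1\to\mathbb G_a$ of degree $d$ one can take
$\fm=\fm'=(d+1)\infty$, which gives $(d-1)\sqrt q$. For a map to an
abelian variety the bound is $(2g-2)\sqrt q$. These are Weil's constants.
For
$f(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$
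in $\mathrm{SL}_2$ one can take $\fm=\fm'=4\infty$, which gives $2\sqrt q$.
\end{Rem}

\subsection{The mirabolic group}
\label{mir}
Put $\bO=\sk[[\epsilon]]$. Let $K$ be either $\GL_N(\bO)$ or the mirabolic
group $\GL_N(\bO)\ltimes\bO^N\subset\GL_{N+1}(\bO)$. Let $P$ be an
effective divisor on $\bar C$. Let $f$ be a nonconstant matrix of the
corresponding shape, such that the entries of $f$ and $f^{-1}$ lie in
$H^0(\bar C,\CO(P))\otimes\bO$. Let $C$ be the complement of their poles.

\begin{cor}
In every continuous unitary representation $\rho$ of $K$, the operator
$\sum_{t\in C(\sk)}\rho(f(t))$ has norm at most $(2g-2+3\deg P)\sqrt q$
on the orthogonal complement of the vectors fixed by all $f(s)^{-1}f(t)$.
\end{cor}

\begin{proof}
An irreducible representation factors through reduction modulo
$\epsilon^r$ for all large $r$. The reduced group consists of the
$\sk$-points of a smooth connected closed subgroup of $\GL_{(N+1)r}$. For
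large $r$ the reduction of $f$ is nonconstant with domain of definition
$C$. By~(\ref{explicit}) it has moduli at most $3P$, and
Theorem~\ref{weil} applies.
\end{proof}

This covers functions on any $\GL_N(\bO)$-orbit in the mirabolic affine
Grassmannian of~\cite{FGT}, with a bound independent of $N$ and of the
orbit.

\section{Hecke operators of Kac--Moody groups}

\subsection{Recollections}
Let $A=(a_{ij})$, $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, be a
symmetrizable generalized Cartan matrix. In this section $W$ denotes its
Weyl group and $R^-$ the set of negative roots. Let $\widetilde W$ be the
group generated by the standard lifts $\dot s_i$ of the simple
reflections, and fix lifts $\dot w$ of all $w\in W$. We use two groups of
known facts.

First (see~\cite[\S3]{R}, \cite[\S8.5]{Ma}), to a closed set of roots
$\Psi\subset wR^-$ there corresponds an affine group scheme $U_\Psi$ over
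$\BZ$. Its fibers are limits of smooth connected unipotent groups. Taking
ordered products identifies $U_\Psi$ with an affine space, whose
coordinates are indexed by the roots of $\Psi$ counted with multiplicity.
In particular, if $\Psi'\subset\Psi$ is closed with finite complement,
then $U_\Psi$ is a trivial $U_{\Psi'}$-torsor over a finite dimensional
affine space. The group $\widetilde W$ permutes the $U_\Psi$. We put
$$U=U_{R^-},\qquad U^i=U_{R^--\{-\alpha_i\}}.$$
Then $U$ is the semidirect product of $U^i$ and the root subgroup
$\{y_i(x)\}$ of $-\alpha_i$.

Second (see~\cite{Ka,KT}), over $\BC$ we have Kashiwara's thick flag
scheme $\bB$, with $\BP^1$-bundles $\pi_i:\bB\to\bP_i$ over the partial
flag schemes. The groups $U$ and $\widetilde W$ act on all of them. These
schemes are covered by the open charts
$$\bB_w=\dot wU,\qquad\bP_{i,w}=\dot wU^i,$$
in which $\pi_i$ is the projection $u'y_i(x)\mapsto u'$. The relative
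tangent bundle of $\pi_j$ has degree $a_{ij}$ on the fibers of $\pi_i$.

The overlaps of the charts are described as follows. Let $v$ be the
highest vector of an irreducible integrable module with regular highest
weight. For $n\in\widetilde W$, let $\delta_n\in\BZ[U]$ be the
coefficient of $v$ in $nuv$. Then $nu$ lies in $\bB_1=U$ exactly when
$\delta_n(u)\neq0$. Denoting this point by $\tau_n(u)$, we have
\begin{equation}
\label{cocycle}
\delta_{n'n}=(\delta_{n'}\circ\tau_n)\,\delta_n.
\end{equation}
The same holds for $\bP_i$, with a highest weight whose stabilizer is
$\{1,s_i\}$.

\subsection{The integral model}
\begin{lem}
\label{model}
The charts over $\BZ$ glue along the open subsets $\{\delta_n\neq0\}$ to
separated schemes $\bB$ and $\bP_i$. The map $\pi_i$ extends to them, and
$$\pi_i^{-1}(\bP_{i,w})=\bB_w\cup\bB_{ws_i}\simeq U^i\times\BP^1.$$
\end{lem}

\begin{proof}
A computation in $\mathrm{SL}_2$ gives
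$$\tau_{\dot s_i}(u'y_i(x))=(\dot s_iu'\dot s_i^{-1})\,y_i(-1/x).$$
This is an automorphism of $\{x\neq0\}$ over $\BZ$. Every $\tau_n$ is a
composition of such maps, so it is regular at the generic point of each
fiber of $U\to\operatorname{Spec}\BZ$. The same then holds for the induced
birational map of $U^i$.

Thus the coordinates of $\tau_n$ lie in $\BQ[U][\delta_n^{-1}]$ and have
no pole along any prime number. As $\BZ[U]$ is factorial, they lie in
$\BZ[U][\delta_n^{-1}]$. Now~(\ref{cocycle}) holds over $\BZ$ and gives
the gluing conditions. It also gives
$\delta_n^{-1}=\delta_{n^{-1}}\circ\tau_n$. So the functions on the
intersection of two charts are generated by the functions on the two
charts, and $\bB$ is separated. The argument for $\bP_i$ is the same.

The projections of the charts agree over $\BQ$, hence over $\BZ$. The
formula for $\tau_{\dot s_i}$ identifies $\bB_w\cup\bB_{ws_i}$ with
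$U^i\times\BP^1$. This is a dense open subset of $\pi_i^{-1}(\bP_{i,w})$
and is proper over $\bP_{i,w}$, so it is the whole preimage.
\end{proof}

The degree of a line bundle is constant in a connected family of
projective lines. So the degrees $a_{ij}$ are the same in every
characteristic. From now on we take the fibers of these schemes over
$\sk$.

\subsection{Level structures}
Fix $i\neq j$. Let $N_m\subset U$ be the subgroup attached to the roots
of height at most $-m$. For a finite set $\Omega\subset W$ put
$$\tilde Z=\bigcup_{w\in\Omega}\bB_w,\qquad
\tilde X=\bigcup_{w\in\Omega}\bP_{i,w},\qquad
\tilde Y=\bigcup_{w\in\Omega}\bP_{j,w}.$$

\begin{lem}
\label{level}
For large $m$, the schemes $\tilde Z,\tilde X,\tilde Y$ are Zariski
locally trivial $N_m$-torsors over schemes $Z,X,Y$ of finite type. The
maps $\pi_i,\pi_j$ descend to a correspondence $X\leftarrow Z\to Y$,
whose surface $S$ is separated.
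\end{lem}

\begin{proof}
Identify each chart with the conjugate by $\dot w$ of $U$, $U^i$ or $U^j$.
For large $m$ all these groups contain $N=N_m$, which acts on them by
left translations. Over $\BC$ these actions are restrictions of the action
of $U$, so they preserve the overlaps. A nowhere vanishing function on
$N$ is constant, so the functions $\delta_n$ defining the overlaps are
$N$-invariant. These identities hold over $\BZ$, and the actions glue.
The quotients of the charts are affine spaces. They glue to $Z,X,Y$, and
on each chart the projections are smooth of relative dimension one.

The quotients need not be separated, so the last claim needs an argument.
Let $\tilde S\subset\tilde Z\times\tilde Z$ be defined by the same
equations as $S$. It is separated by Lemma~\ref{model}. Locally on $S$,
lift the map $S\to Y$ to $\tilde Y$. This determines lifts
$\tilde z,\tilde z'$ of $z,z'$, and
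$\pi_i(\tilde z')=n\cdot F\pi_i(\tilde z)$ for a unique map $n$ to $N$.
Changing the lift by $h\in N$ replaces $n$ by $hnF(h)^{-1}$.

Hence $\tilde S\to S$ is locally a base change of the Lang map
$h\mapsto h^{-1}F(h)$ of $N$. That map is a limit of finite surjections,
so it is surjective and universally closed. The diagonal of $S$ is thus
the image of the closed diagonal of $\tilde S$ under a closed map.
Therefore $S$ is separated.
\end{proof}

\subsection{The Ramanujan bound}
The $\sk$-points of a chart form a profinite group, and we give it the
Haar measure of mass one. The codimension of $N_m$ in a chart does not
depend on $w$. By Lemma~\ref{level} these measures therefore agree on
overlaps, and define measures on $\bB(\sk)$ and $\bP_i(\sk)$. The Hecke
operator is
$$T_{ij}:L^2(\bP_j(\sk))\to L^2(\bP_i(\sk)),\qquad
T_{ij}\psi(x)=\sum_{\pi_i(z)=x}\psi(\pi_j(z)).$$
The sum has $q+1$ terms, and $T_{ij}^*=T_{ji}$.

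\begin{thm}
\label{ram}
For every symmetrizable $A$, every $q$ and all $i\neq j$, the spectrum of
$(T_{ij}^*T_{ij})^{1/2}$ is contained in
$[0,\sqrt{a_{ij}a_{ji}q}\,]\cup\{q+1\}$.
\end{thm}

Let $W'\subset W$ be the subgroup generated by $s_i$ and $s_j$.

\begin{lem}
\label{volume}
The set $\bigcup_{w\in W'}\bB_w(\sk)$ has finite volume.
\end{lem}

\begin{proof}
For $w\in W'$, let $C_w$ be the set of points of $\bB_w(\sk)$ that lie in
no $\bB_v$ with $v\in W'$, $\ell(v)<\ell(w)$. Write $w=w's_k$ with
$\ell(w')=\ell(w)-1$. A point $z\in C_w$ is the only point of its
$\pi_k$-fiber outside $\bB_{w'}$.

The other $q$ rational points of this fiber lie in $C_{w'}$. Indeed,
suppose that one of them lies in $\bB_v$ with $\ell(v)<\ell(w')$. Then the
whole fiber lies in $\bB_v\cup\bB_{vs_k}$, which contradicts $z\in C_w$.
Hence $q\vol(C_w)\leq\vol(C_{w'})$, and $\vol(C_w)\leq q^{-\ell(w)}$ by
induction. Finally, $W'$ has at most two elements of each length.
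\end{proof}

\begin{proof}[Proof of Theorem~\ref{ram}]
Put $\theta=\sqrt{a_{ij}a_{ji}q}$. Let $L$ be the selfadjoint operator on
$L^2(\bP_i(\sk)\sqcup\bP_j(\sk))$ with off-diagonal blocks $T_{ij},T_{ji}$.
Fix $\varepsilon>0$. We must show that the spectral projection of $L$ for
the interval $I=(\theta,q+1-\varepsilon)$ vanishes. It suffices to test it
on a locally constant function $\varphi$ supported in one chart.
Translating by $\widetilde W$, we may assume that this chart has $w=1$.

Let $\CV_k$ be the union of the sets $\bP_{i,w}(\sk)$ and $\bP_{j,w}(\sk)$
over $w\in W'$ with $\ell(w)\leq k$. Their union $\CV$ is closed under
adjacency by Lemma~\ref{model}, and has finite volume by
Lemma~\ref{volume}. The compressions $L_k$ of $L$ to $L^2(\CV_k)$ converge
strongly to $L$ on $L^2(\CV)$.

Apply Lemma~\ref{level} to $\Omega=\{w\in W':\ell(w)\leq k+1\}$, with $m$
so large that $\varphi$ is $N_m(\sk)$-invariant. On invariant functions
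$L_k$ is the adjacency operator of the finite graph
$N_m(\sk)\backslash\CV_k$. This is an induced subgraph of the graph of
$Z$, and all its vertices have the same measure. The fibers over them are
projective lines, on which the other relative tangent bundle has degree
$a_{ij}$ or $a_{ji}$. By Proposition~\ref{complete}, on each connected
component only the largest eigenvalue can exceed $\theta$.

Call a component bad if its largest eigenvalue is less than
$q+1-\varepsilon$. Only bad components have eigenvalues in $I$. The mean
valency of a bad component is less than $q+1-\varepsilon$. If $\CV_k'$ is
the preimage in $\CV_k$ of the bad components, it follows that
$$\varepsilon\vol(\CV'_k)\leq\int_{\CV_k}(q+1-L_k1)
\leq(q+1)\vol(\CV-\CV_k).$$
The right hand side tends to zero.

The spectral measure of $\varphi$ with respect to $L_k$ gives $I$ a mass
of at most $\|\varphi\|_\infty^2\vol(\CV'_k)$. These measures converge
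weakly to the spectral measure of $\varphi$ with respect to $L$. Since $I$
is open, the limit measure vanishes on it.
\end{proof}

\subsection{Sharpness}
In rank two and infinite type the building is a $(q+1)$-regular tree,
whose adjacency operator has norm $2\sqrt q$. For $a\geq5$ the next
proposition shows that the automorphic spectrum exceeds this value.

\begin{prop}
\label{sharp}
Let $A$ have rank two, with $a_{12}=-a$ and $a_{21}=-1$, and let
$\operatorname{char}\sk>a$. Then $aq$ is an eigenvalue of $T_{12}T_{21}$.
\end{prop}

\begin{proof}
Factor out from $U$ the roots that involve $\alpha_2$ at least twice. The
quotient $\bar U$ is the semidirect product of $\{y_1(x)\}$ and a vector
group $\mathbb A^{a+1}$. In a suitable basis the image of
$y_1(x)y_2(t)y_1(-x)$ is $t\gamma(x)$, where $\gamma(x)=(1,x,\ldots,x^a)$.
The coset graph of $\bar U$ is Wenger's graph, and we use its known
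eigenfunctions~\cite{CLL}.

Choose a linear form $\lambda$ such that $\lambda(\gamma(x))$ has exactly
$a$ roots in $\sk$. Choose a nontrivial character $\chi$ of $\sk$. Let
$\varphi$ be the pullback of $\chi\circ\lambda$ to $\bP_{1,1}(\sk)=U^1(\sk)$,
extended by zero. Then $\|\varphi\|=1$.

The functions $\delta_n$ are multiplicative in the highest weight. In rank
two this gives $\bB_1=\pi_1^{-1}(\bP_{1,1})\cap\pi_2^{-1}(\bP_{2,1})$. So
at a point of $\bP_{2,1}(\sk)$ with $y_1$-coordinate $x$, the value of
$T_{21}\varphi$ is the sum of $\chi\circ\lambda$ over a line with
direction $\gamma(x)$. It has absolute value $q$ for $a$ values of $x$.
Hence $\|T_{21}\varphi\|^2\geq q^2\cdot a/q=aq$.

An eigenfunction of $T_{12}T_{21}$ with eigenvalue $(q+1)^2$ pulls back to
a function that is constant on the fibers of both projections. Its
restriction to $U(\sk)$ is right invariant under $y_1(\sk)$ and
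$y_2(\sk)$. These generate $\bar U(\sk)$, because the vectors $\gamma(x)$
span $\sk^{a+1}$. As $\chi\circ\lambda$ has mean zero, $\varphi$ is
orthogonal to all such eigenfunctions. By Theorem~\ref{ram} its spectral
measure for $T_{12}T_{21}$ is supported in $[0,aq]$. The mean of this
measure is at least $aq$, so $\varphi$ is an eigenfunction with eigenvalue
$aq$.
\end{proof}

\subsection{A spectral gap in any rank}
Let $e_i$ be the orthogonal projection of $L^2(\bB(\sk))$ that averages
over the fibers of $\pi_i$. In terms of the Hecke algebra,
$e_i=(T_{s_i}+1)/(q+1)$. Let $r$ be the largest eigenvalue of the
symmetric matrix with zero diagonal and off-diagonal entries
$\sqrt{a_{ij}a_{ji}}$.

When all $a_{ij}a_{ji}\leq3$, Dymara--Januszkiewicz~\cite{DJ} and
Kassabov~\cite{Kas} obtain a spectral gap from the angles between such
projections. Theorem~\ref{ram} lets us run their argument for every $A$.

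\begin{cor}
Suppose that $q+1>r\sqrt q$. Then the spectrum of $\sum_i(1-e_i)$ does not
meet the interval $\bigl(0,\,1-r\sqrt q/(q+1)\bigr)$.
\end{cor}

\begin{proof}
Put $h_i=1-e_i$ and $\theta_{ij}=\sqrt{a_{ij}a_{ji}q}/(q+1)<1$. By
Theorem~\ref{ram} the spectrum of $e_ie_je_i$ lies in
$[0,\theta_{ij}^2]\cup\{1\}$. For any two orthogonal projections, the
spectra of $e_ie_je_i$ and $h_ih_jh_i$ agree in $(0,1)$. Splitting off the
intersection of the images of $h_i$ and $h_j$, we get
$$\operatorname{Re}\langle h_i\varphi,h_j\varphi\rangle\geq
-\theta_{ij}\|h_i\varphi\|\,\|h_j\varphi\|.$$
For $h=\sum h_i$ this gives
$$\|h\varphi\|^2\geq\Bigl(1-\frac{r\sqrt q}{q+1}\Bigr)\sum_i\|h_i\varphi\|^2
=\Bigl(1-\frac{r\sqrt q}{q+1}\Bigr)\langle h\varphi,\varphi\rangle,$$
and the claim follows.
\end{proof}

\end{document}
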